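\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{Minimum linear arrangements of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(T)$ be the least total edge length with which a tree $T$ can be laid out on consecutive integers. On the basis of simulations, Esteban, Ferrer-i-Cancho and G\'omez-Rodr\'iguez proposed that the mean edge length in an optimal layout of a uniform labelled tree on $n$ vertices behaves like $a\log n+b$. We prove this law, with a polynomially small error.

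More generally, let $T_n$ be a Bienaym\'e tree conditioned to have $n$ vertices, whose offspring distribution $\mu$ is critical and aperiodic and has all moments. We show that $\E D(T_n)=an\log n+b_\mu n+O(n^{1-\eps})$ for a universal constant $a>0$. We also show that $(D(T_n)-\E D(T_n))/n$ converges in distribution to a universal non-degenerate limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite tree $T$ we write $|T|$ for the number of vertices and $\|T\|$ for the number of edges.

\begin{dfn}[Linear arrangement]
A linear arrangement of $T$ is a bijection $\pi$ from its vertices to $\{1,\dots,|T|\}$. An edge $uv$ then has length $|\pi(u)-\pi(v)|$. We write $D(T)$ for the minimum, over all linear arrangements, of the sum of the edge lengths.
\end{dfn}

Computing this quantity is NP-hard for general graphs \cite{GJS}, and takes polynomial time for trees \cite{Shi,Chu84}. Its order depends strongly on the shape of the tree. On $n$ vertices it is $n-1$ for a path, $\lfloor n^2/4\rfloor$ for a star, and $\frac13n\log_2n+O(n)$ for a complete binary tree \cite{Chu78}. In this paper we determine its behaviour for random trees.

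\subsection{Our contribution}

Throughout, $\mu=(\mu_k)_{k\ge0}$ is an offspring distribution with mean $1$, variance $\sigma^2>0$ and finite moments of all orders, whose support has greatest common divisor $1$. We let $T_n$ be a $\mu$-Bienaym\'e tree conditioned to have $n$ vertices. Logarithms are natural unless a base is shown.

\begin{thm}\label{thm:mean}
There is a constant $a\in(0,1/2]$, not depending on $\mu$, with the following property. For every $\mu$ as above there are $b_\mu\in\mathbb R$ and $\eps>0$ such that
\[
\E D(T_n)=an\log n+b_\mu n+O(n^{1-\eps}).
\]
\end{thm}

The fluctuations have the same order as the second term, and they too are universal.

\begin{thm}\label{thm:law}
There is a centred random variable $Y$ with finite positive variance, whose law does not depend on $\mu$, such that
\[
\frac{D(T_n)-\E D(T_n)}{n}\longrightarrow Y
\]
in distribution and with convergence of second moments. In particular, $D(T_n)/(n\log n)\to a$ in probability.
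\end{thm}

\textbf{Application to uniform labelled trees.} The closest earlier work is that of Esteban, Ferrer-i-Cancho and G\'omez-Rodr\'iguez \cite{EFG}, who were motivated by dependency lengths in sentences. They ran Shiloach's algorithm on uniform labelled trees with up to a few thousand vertices. They found that the mean edge length is fitted closely by $a\log n+b$, with fitted values $0.27$ and $0.68$, and they left the origin of this growth as a question for future research. We are not aware of an earlier proof that even the leading constant exists. Taking $\mu$ to be the Poisson distribution in Theorem~\ref{thm:mean} proves their law.

\begin{cor}
There are constants $b$ and $\eps>0$ such that a uniform labelled tree $T_n$ on $n$ vertices satisfies
\[
\frac{\E D(T_n)}{n-1}=a\log n+b+O(n^{-\eps}).
\]
\end{cor}

We identify $a$ as a ratio of two expectations, but we do not obtain a closed form for it.

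\subsection{Outline of the paper}

It is convenient to replace $T_n$ by a closely related random tree $\Sigma_n$ on $n$ vertices, which we call a \emph{segment}. Segments are defined in Section~\ref{sec:segments}, where we also prove that the replacement costs little. From now on $c$ and $C$ are positive constants that may depend on $\mu$ and may change from line to line, and $\|\cdot\|_q$ applied to a random variable is its $L^q$ norm.

\begin{prop}\label{prop:transfer}
We can couple $T_n$ with a random integer $N\in[n-\sqrt n,n]$ and a tree $\Sigma$, distributed as $\Sigma_N$ given $N$, so that $\|D(T_n)-D(\Sigma)\|_2=O(n^{1-c})$.
\end{prop}

In Section~\ref{sec:limit} we construct a countable random family $(X_x)_{x\in\Pi}$ of positive numbers and a random variable $Z\ge1$. Their joint law does not involve $\mu$. We set
\begin{equation}\label{eq:a}
H=-\sum_{x\in\Pi}X_x\log X_x,\qquad a=\frac{\E Z}{\E H}.
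\end{equation}

\begin{prop}\label{prop:limit}
The following hold.
\begin{enumerate}
\item[(i)] Almost surely $\sum_\Pi X_x=1$ and $\sup_\Pi X_x\le1/13$. For some $\delta\in(0,1/2)$, the variables $Z$ and $\sum_\Pi X_x^{1-\delta}$, and hence $H$, are in $L^2$.
\item[(ii)] The probability measure $\nu$ given by $\int f\,d\nu=\E\sum_\Pi X_xf(-\log X_x)$ is absolutely continuous.
\item[(iii)] We have $0<a\le1/2$, and $Z-aH$ is not almost surely zero.
\end{enumerate}
\end{prop}

Our main technical result is that $D(\Sigma_n)$ satisfies a recursion driven by these variables, up to an error polynomially smaller than $n$. It is proved in Section~\ref{sec:recursion}.

\begin{prop}\label{prop:rec}
For every real $t\ge1$ we can couple $\Sigma_{\lceil t\rceil}$ with $(Z,(X_x)_{x\in\Pi})$ and with trees $(\Sigma^x)_{x\in\Pi}$ so that
\[
\Big\|D(\Sigma_{\lceil t\rceil})-tZ-\sum_{x\in\Pi}D(\Sigma^x)\Big\|_2\le Ct^{1-c}.
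\]
Given $(Z,(X_x)_{x\in\Pi})$, the trees $\Sigma^x$ are independent and $\Sigma^x$ is distributed as $\Sigma_{\lceil tX_x\rceil}$.
\end{prop}

We now deduce the two theorems. For the first we use Stone's form of the renewal theorem \cite{Sto}; see also \cite[Section VII.2]{Asm}. Let $\nu$ be an absolutely continuous law on $(0,\infty)$ with mean $m$ and a finite exponential moment, and let $U=\sum_{j\ge0}\nu^{*j}$. Let $r$ be a measurable function on $[0,\infty)$ with $|r(s)|\le C\e^{-cs}$. Then for some $\eps>0$ and some constant $\kappa$,
\begin{equation}\label{eq:stone}
U([0,s])=\frac sm+\kappa+O(\e^{-\eps s}),\qquad (U*r)(s)=\frac1m\int_0^\infty r+O(\e^{-\eps s}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For $t>0$ let $F(t)=\E D(\Sigma_{\lceil t\rceil})$, and let $f(s)=\e^{-s}F(\e^s)$. The function $f$ is locally bounded and vanishes on $(-\infty,0]$. Taking expectations in Proposition~\ref{prop:rec} gives
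\[
f(s)=\E Z+r(s)+\int f(s-y)\,\nu(dy)\qquad(s\ge0),
\]
where $|r(s)|\le C\e^{-cs}$. Hence $f=U*(\E Z+r)$ on $[0,\infty)$. By Proposition~\ref{prop:limit}, $\nu$ is absolutely continuous, has mean $\E H$, and satisfies $\int\e^{\delta y}\nu(dy)<\infty$. So \eqref{eq:stone} gives $b_\mu$ and $\eps\in(0,\delta]$ such that
\begin{equation}\label{eq:F}
|F(t)-at\log t-b_\mu t|\le Ct^{1-\eps}.
\end{equation}
This holds for all $t>0$, since $F$ vanishes on $(0,1]$. By Proposition~\ref{prop:transfer}, $\E D(T_n)=\E F(N)+O(n^{1-c})$ with $|N-n|\le\sqrt n$, and the theorem follows.
\end{proof}

For the second theorem we use R\"osler's contraction method \cite{Ros}. Let $W_2$ be the quadratic Wasserstein distance.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Consider the equation
\begin{equation}\label{eq:Y}
Y\overset{d}{=}Z-aH+\sum_{x\in\Pi}X_xY_x,
\end{equation}
where the $Y_x$ are independent copies of $Y$, independent of $(Z,(X_x))$. We have $\E[Z-aH]=0$ and $\sum_\Pi X_x^2\le1/13$. The right side therefore defines a $W_2$-contraction on centred laws of finite variance, and \eqref{eq:Y} has a unique such solution. Its variance is $\E[(Z-aH)^2]/(1-\E\sum_\Pi X_x^2)$, which is positive by Proposition~\ref{prop:limit}(iii).

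Let $Y(t)=(D(\Sigma_{\lceil t\rceil})-F(t))/t$ and $\ell(t)=W_2(Y(t),Y)$. By \eqref{eq:F},
\[
\Big|\frac1t\Big(\sum_\Pi F(tX_x)-F(t)\Big)+aH\Big|\le Ct^{-\eps}\Big(1+\sum_\Pi X_x^{1-\eps}\Big).
\]
Together with Proposition~\ref{prop:rec}, this shows that $Y(t)$ is within $O(t^{-c})$ in $L^2$ of
\[
Z-aH+\sum_{x\in\Pi}X_xY_x(tX_x).
\]
Here, given $(Z,(X_x))$, the variables $Y_x(tX_x)$ are independent, and each has the law of $Y(s)$ at $s=tX_x$. Couple each of them optimally with a copy of $Y$, independently over $x$. The differences are conditionally independent and centred, so comparison with \eqref{eq:Y} yields
\begin{equation}\label{eq:ell}
\ell(t)\le Ct^{-c}+\Big(\E\sum_{x\in\Pi}X_x^2\,\ell(tX_x)^2\Big)^{1/2}\qquad(t\ge1).
\end{equation}
The function $\ell$ is bounded on bounded sets, and $\ell(t)\le C+13^{-1/2}\sup_{s\le t/13}\ell(s)$. Thus $\ell$ is bounded. Fatou's lemma in \eqref{eq:ell} now gives $\limsup\ell\le13^{-1/2}\limsup\ell$, so $\ell(t)\to0$.

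Finally, by Proposition~\ref{prop:transfer} and \eqref{eq:F}, the variable $(D(T_n)-\E D(T_n))/n$ is within $o(1)$ in $L^2$ of $(D(\Sigma)-F(N))/N$. It therefore converges to $Y$ in $W_2$.
\end{proof}

\subsection{Deleting paths and the limiting constant}

We explain informally where \eqref{eq:a} comes from. Arranging a tree amounts to the following game, described in Section~\ref{sec:hier}. In each round we delete the edges of one path from every remaining component, and each edge pays the number of the round in which it is deleted. Components shrink geometrically, which accounts for the factor $\log n$.

The difficulty is that the best choice of a path depends on the values of the game in all the components it would leave behind. A subtree may be cut off intact, or it may be entered by a path from outside, and the cost of the subtree in these two cases differs by an amount comparable to its size. Such effects could in principle persist through all scales and make the second term oscillate.

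Section~\ref{sec:protected} rules this out. A subtree that hangs from the middle of a long comb is cut off intact by \emph{every} optimal strategy, whatever the rest of the tree looks like. In a random tree such \emph{protected} subtrees occur at every scale, and the game restarts inside each of them. The $X_x$ are the relative sizes of a family of protected subtrees that exhausts the mass, and $Z$ is the average number of rounds that an optimal strategy takes to cut them off. So $\E Z$ rounds reduce the logarithm of the size by $\E H$, and $a$ is the ratio of the two.

\section{Arrangements and path hierarchies}\label{sec:hier}

Subtrees are always connected. If $P$ is a subgraph of $T$, then $T-P$ is the forest obtained by deleting the \emph{edges} of $P$. For a path $P$ we write
\[
\Phi(T,P)=\sum_{B\text{ a component of }T-P}D(B).
\]
Restricting an arrangement to a subtree does not lengthen any edge. Hence
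\begin{equation}\label{eq:super}
D(T)\ge\sum_iD(B_i)\quad\text{for edge-disjoint subtrees $B_i$ of $T$.}
\end{equation}

\subsection{The path recursion}

The following description of $D$ is classical; see Iordanskii \cite{Ior} and Chung \cite{Chu84}. We include its short proof.

\begin{lem}\label{lem:path}
Every path $P$ in $T$ satisfies $D(T)\le\|T\|+\Phi(T,P)$. If $T$ has an edge, equality holds for some path with at least one edge.
\end{lem}

\begin{proof}
Arrange each component of $T-P$ optimally, and place the components one after another in the order in which $P$ visits them. The edges of $P$ then have total length at most $\|T\|$. Conversely, take an optimal arrangement and let $P$ join its first and last vertices. The edges of $P$ have total length at least $\|T\|$, and the other edges have total length at least $\Phi(T,P)$.
\end{proof}

\begin{lem}\label{lem:touch}
Let $B_1,\dots,B_r$ be edge-disjoint subtrees of $T$, and let $P$ be a path in $T$. Then
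\[
\Phi(T,P)\ge\sum_iD(B_i)-\sum_{i:\,P\text{ has an edge in }B_i}\|B_i\|.
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:super} in each component of $T-P$ shows that $\Phi(T,P)$ is at least the sum over $i$ of the values of $D$ on the components of $B_i-P$. If $P$ has no edge in $B_i$, the $i$th contribution is $D(B_i)$. Otherwise it is at least $D(B_i)-\|B_i\|$, by Lemma~\ref{lem:path} applied to the path $P\cap B_i$.
\end{proof}

\subsection{Hierarchies}

\begin{dfn}[Hierarchy]
A hierarchy on $T$ deletes all the edges of $T$ in rounds. At the start of a round, every component that still has an edge is called a \emph{piece}. During the round, the edges of one path with at least one edge are deleted from each piece. The \emph{depth} of the hierarchy is its number of rounds, and $d(T)$ is the least possible depth.
\end{dfn}

For a vertex or an edge $z$, let $\tau(z)$ be the number of pieces that contain $z$. Thus an edge $z$ is deleted in round $\tau(z)$, and a vertex $z$ becomes isolated in round $\tau(z)$. For non-negative weights $w$ on the vertices and edges, define
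\[
\Lambda(T,w)=\min_{\text{hierarchies}}\sum_zw(z)\tau(z).
\]
The sum equals the sum of the total weights of all pieces. Iterating Lemma~\ref{lem:path} shows that $D(T)=\Lambda(T,w)$ when edges have weight $1$ and vertices have weight $0$. A hierarchy that attains this value is called \emph{optimal}. In an optimal hierarchy, the path deleted from a piece $B$ minimises $\Phi(B,\cdot)$.

\begin{lem}\label{lem:basic}
Let $T'$ be a subtree of $T$.
\begin{enumerate}
\item[(i)] Every hierarchy on $T$ restricts to one on $T'$ without increasing $\tau$ on $T'$. Every hierarchy on $T'$ extends to one on $T$ without changing $\tau$ on the edges of $T'$, or on the vertices all of whose edges lie in $T'$.
\item[(ii)] If only vertices carry weight, subdividing edges by vertices of weight zero does not change $\Lambda$.
\item[(iii)] If $T$ has maximum degree $\Delta$, then $d(T)\le\Delta\log_2|T|$.
\end{enumerate}
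\end{lem}

\begin{proof}
(i) To restrict, intersect each path with $T'$ and skip the steps that delete nothing. To extend, delete the same paths in the same rounds, and treat arbitrarily the pieces that contain no edge of $T'$.

(ii) A hierarchy on $T$ lifts to the subdivision in the obvious way. Conversely, take a hierarchy on the subdivision, and delete each edge of $T$ as soon as any part of it is deleted. By induction, each remaining component of $T$ lies in a single component of the subdivision, so the edges that it loses in one round form a path. No vertex of $T$ becomes isolated later than it does in the subdivision. Steps that delete nothing can again be skipped.

(iii) Choose a vertex whose removal leaves components of size at most $|T|/2$. Delete its edges one per round, and continue by induction in each component.
\end{proof}

The next lemma lets us neglect small amounts of weight without having to bound the depth of an optimal hierarchy.

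\begin{lem}\label{lem:cap}
Let $w$ and $w'$ be weights on $T$, each of total at most $1$, and write $|w-w'|=\sum_z|w(z)-w'(z)|$. Then
\[
|\Lambda(T,w)-\Lambda(T,w')|\le3\,d(T)\sqrt{|w-w'|}.
\]
\end{lem}

\begin{proof}
Write $d=d(T)$, and let $\eta\le1$ be the total of $(w-w')_+$. By symmetry it suffices to show that $\Lambda(T,w)\le\Lambda(T,w')+3d\sqrt\eta$. We may assume that $\eta>0$. Take a best hierarchy for $w'$, and note that its cost is at most $d$. Follow it for $L=\lfloor d/\sqrt\eta\rfloor$ rounds. Then finish each remaining piece in at most $d$ rounds, using Lemma~\ref{lem:basic}(i).

This changes $\tau(z)$ only if $\tau(z)\ge L+1$, and then increases it by at most $d$. By Markov's inequality, such $z$ have total $w'$-weight at most $d/(L+1)\le\sqrt\eta$. The new hierarchy has depth at most $L+d$. Its $w$-cost is therefore at most $\Lambda(T,w')+d\sqrt\eta+(L+d)\eta$, which gives the bound.
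\end{proof}

Apply this with weight $1/|T|$ on each edge of $T$, and with the same weight on the edges of a subtree $T'$ only. Together with \eqref{eq:super} and Lemma~\ref{lem:basic}(i), we obtain
\begin{equation}\label{eq:dust}
D(T')\le d(T)\|T'\|,\qquad 0\le D(T)-D(T')\le3\,d(T)\sqrt{|T|\,(|T|-|T'|)}.
\end{equation}

\section{Protected subtrees}\label{sec:protected}

If $P=(v_0,\dots,v_h)$ is a path in $T$, we call the component $S_i$ of $T-P$ that contains $v_i$ the $i$th \emph{side tree} of $P$. In the next proposition, nothing is assumed about $S_0$ and $S_h$. This is what makes it usable at every scale of a large tree.

\begin{prop}\label{prop:protected}
Let $0<j<h$ and $s\ge1$. Suppose that $|S_i|\le s$ for all $0<i<h$, and that
\[
\sum_{0<i<j}|S_i|\ge4s,\qquad\sum_{j<i<h}|S_i|\ge4s.
\]
If $S_j$ has an edge, then $S_j$ is a piece of every optimal hierarchy on $T$.
\end{prop}

\begin{proof}
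Let $Q$ be the union of $P$ and $S_1,\dots,S_{h-1}$. Fix an optimal hierarchy, and let $B$ be its smallest piece that contains $Q$. The path $R$ deleted from $B$ has an edge in $Q$. The components of $B-P$ are $S_1,\dots,S_{h-1}$ and two subtrees $A_0\ni v_0$ and $A_h\ni v_h$. It suffices to show that $R$ contains both $v_{j-1}v_j$ and $v_jv_{j+1}$, since $S_j$ is then a component of $B-R$.

Suppose not. By symmetry we may assume that $R$ lies in the component of $B-v_jv_{j+1}$ that contains $v_j$. Let $G$ consist of the other component together with the edge $v_jv_{j+1}$.

A path with an edge in $S_i$, where $0<i<h$, has an endpoint in $S_i$. So any path has edges in at most two of $S_1,\dots,S_{h-1}$, and each of these trees has at most $s-1$ edges. Apply Lemma~\ref{lem:touch} in $B$ to the path $R$ and to the family made of the components of $A_0-R$, the trees $S_1,\dots,S_j$, and $G$. Writing $\Psi$ for the sum of $D$ over the components of $A_0-R$, we get
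\begin{equation}\label{eq:p1}
\Phi(B,R)\ge\Psi+\sum_{0<i\le j}D(S_i)+D(G)-2(s-1).
\end{equation}
Next, choose a path in $G$ that gives equality in Lemma~\ref{lem:path}, and apply Lemma~\ref{lem:touch} to it and to the family $S_{j+1},\dots,S_{h-1},A_h$. Since $\|G\|=\|A_h\|+1+\sum_{j<i<h}|S_i|$, this gives
\begin{equation}\label{eq:p2}
D(G)\ge D(A_h)+\sum_{j<i<h}D(S_i)+1+\sum_{j<i<h}|S_i|-2(s-1).
\end{equation}

Because $R$ has an edge in $Q$, its edges in $A_0$, if there are any, form a path ending at $v_0$. Let $R'$ be the path formed by these edges and $P$. Then
\[
\Phi(B,R')=\Psi+\sum_{0<i<h}D(S_i)+D(A_h).
\]
By \eqref{eq:p1} and \eqref{eq:p2}, $\Phi(B,R)-\Phi(B,R')\ge\sum_{j<i<h}|S_i|-4s+5>0$. This contradicts the optimality of the hierarchy.
\end{proof}

\section{The limiting recursion}\label{sec:limit}

In this section we construct $(X_x)_{x\in\Pi}$ and $Z$, and prove Proposition~\ref{prop:limit}. The construction is modelled on Aldous's decomposition of the Brownian continuum random tree into three rescaled copies of itself \cite{Ald}.

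\subsection{The masses}

To \emph{cut} a mass is to divide it into a first, a middle and a third part, in proportions given by a Dirichlet$(\frac12,\frac12,\frac12)$ vector. Each proportion then has the Beta$(\frac12,1)$ law.

A \emph{step} consists of seven independent cuts. We cut a unit mass, then its first and third parts, and then the first and third parts of each of those. Listed from left to right, the resulting masses form a vector $V=(V_1,\dots,V_{15})$. The seven middle parts are in the even positions, and the middle part of the first cut is in position $8$. The vector $V$ is a smooth invertible function of the seven Dirichlet vectors, so it has a positive density on the open simplex.

Call $V$ \emph{balanced} if
\[
6\max_iV_i\le\min(V_1+\dots+V_7,\;V_9+\dots+V_{15}).
\]
Every vector close to $(\frac1{15},\dots,\frac1{15})$ is balanced, so
\[
p:=\E\big[V_8\mathbf 1_{\{V\text{ is balanced}\}}\big]>0.
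\]

Attach an independent copy $V^x$ of $V$ to each finite word $x$ on $\{1,\dots,15\}$. Put $X_\emptyset=1$ and $X_{xi}=X_xV^x_i$. The word $x8$ is \emph{protected} if $V^x$ is balanced. A word is \emph{live} if none of its prefixes, itself included, is protected. A word is \emph{even} if its last letter is even, and $\rho(x)$ denotes the number of even letters of $x$.

Let $\Pi$ be the set of protected words whose proper prefixes are all live, and let $\Pi_k$ consist of those of length at most $k$. The live words of length $k$ have total mass
\begin{equation}\label{eq:eta}
\eta_k=1-\sum_{x\in\Pi_k}X_x,\qquad\text{and}\qquad\E\eta_k=(1-p)^k.
\end{equation}

\subsection{The cost}

Fix $k\ge1$. For each live word $x$ of length at most $k$ we define a path $P_x$. If $|x|=k$, it is a single vertex. If $|x|<k$, it is the concatenation of
\[
P_{x1},\ v_{x2},\ P_{x3},\ v_{x4},\ \dots,\ v_{x14},\ P_{x15},
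\]
where the $v_{xi}$ are new vertices. The tree $K_k$ consists of $P_\emptyset$ and, for each live even word $x$ with $|x|<k$, the path $P_x$ and an edge from its first vertex to $v_x$. Give $v_x$ the weight $X_x$ for $x\in\Pi_k$, and give everything else weight zero. Let $Z_k$ be the value of $\Lambda$ for this weighted tree.

One hierarchy on $K_k$ deletes $P_\emptyset$ in the first round and, for each live even word $x$ with $|x|<k$, deletes $P_x$ and its joining edge in round $\rho(x)+1$. It shows that
\begin{equation}\label{eq:canon}
d(K_k)\le k,\qquad 1-\eta_k\le Z_k\le\sum_{x\in\Pi_k}X_x\rho(x)\le k,
\end{equation}
where the lower bound holds because $\tau\ge1$.

The tree $K_{k+1}$ contains a subdivision of $K_k$, which includes all the edges of $K_{k+1}$ at the vertices $v_x$ with $x\in\Pi_k$. By Lemma~\ref{lem:basic}, giving $K_{k+1}$ only the weights indexed by $\Pi_k$ results in the value $Z_k$. Lemma~\ref{lem:cap} therefore gives
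\[
Z_k\le Z_{k+1}\le Z_k+3(k+1)\sqrt{\eta_k}.
\]
We define $Z=\lim_kZ_k$. By \eqref{eq:eta} and \eqref{eq:canon}, $Z\ge1$ and
\begin{equation}\label{eq:Zk}
\|Z-Z_k\|_2\le Ck(1-p)^{k/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
(i) The masses sum to $1$ by \eqref{eq:eta}, and a balanced vector has $V_8\le1/13$. We have $Z\in L^2$ by \eqref{eq:canon} and \eqref{eq:Zk}. There are at most $15^j$ words of length $j$ in $\Pi$, and their total mass is at most $\eta_{j-1}$. By H\"older's inequality, they contribute at most $15^{j\delta}\eta_{j-1}^{1-\delta}$ to $\sum_\Pi X_x^{1-\delta}$. For $\delta<1/2$ this has $L^2$ norm at most $15^{j\delta}(1-p)^{(j-1)/2}$, which is summable when $\delta$ is small.

(ii) This holds because $X_x$ has a density for every non-empty word $x$.

(iii) Positivity of $a$ follows from $Z\ge1$ and $\E H<\infty$. Choose a word of $\Pi$ with probability $X_x$, one letter at a time. The successive pairs consisting of a vector and a letter are independent and identically distributed, and the length of the word is a stopping time with mean $1/p$.

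In one step, the chosen mass undergoes $1+\frac23+\frac49=\frac{19}9$ cuts on average. At each cut it falls in the middle part with probability $\frac13$, and its logarithm decreases by $\frac23$ on average. By Wald's identity,
\[
\E\sum_\Pi X_x\rho(x)=\frac{19}{27p},\qquad\E H=\frac{38}{27p}.
\]
Hence $a\le1/2$ by \eqref{eq:canon}.

Finally, let $E_j$ be the following event: for every word $x$ with $|x|<j$ and $\rho(x)=0$, the even coordinates of $V^x$ are at most $2^{-j}$ and the odd ones are at most $1/2$. This event has positive probability. On it every $x\in\Pi$ has $X_x\le2^{-j}$, so $H\ge j\log2$. On the other hand, $\rho(x)$ is at most $1$ plus the number of letters that follow the first even letter of $x$. Those letters are governed by vectors that are independent of $E_j$, so \eqref{eq:canon} gives $\E[Z\mid E_j]\le1+1/p$. Thus $\E[Z-aH\mid E_j]<0$ for large $j$.
\end{proof}

\section{Segments}\label{sec:segments}

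Let $\varphi$ be the generating function of $\mu$, let $\mathsf T$ be an unconditioned $\mu$-Bienaym\'e tree, and let $g(z)=z\varphi(g(z))$ be the generating function of $|\mathsf T|$. Consider the random tree whose root has $k-1$ children with probability $k\mu_k$, each child being the root of an independent copy of $\mathsf T$. Take a sequence of independent such trees, and let $u_n$ be the probability that some initial run of them has total size exactly $n$, with $u_0=1$.

\begin{dfn}[Segment]
Condition on this event, and join the roots of the trees of the run, in order, by a path. The resulting tree is the segment $\Sigma_n$, and the path is its \emph{spine}. The segment $\Sigma_0$ is empty.
\end{dfn}

We have $\sum_nu_nz^n=(1-z\varphi'(g(z)))^{-1}$. Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$. Lagrange inversion gives
\[
u_n=\Prob\{\xi_1+\dots+\xi_n=n\},\qquad n\Prob\{|\mathsf T|=n\}=\Prob\{\xi_1+\dots+\xi_n=n-1\}.
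\]
For an aperiodic law with a finite third moment, the local limit theorem holds with a uniform error $O(1/n)$ \cite[Chapter VII]{Pet}. Hence
\begin{equation}\label{eq:llt}
u_n\ \text{ and }\ n\Prob\{|\mathsf T|=n\}\quad\text{both equal}\quad\frac{1+O(n^{-1/2})}{\sqrt{2\pi\sigma^2n}}.
\end{equation}
For the finitely many $n$ with $u_n=0$, we let $\Sigma_n$ be a path on $n$ vertices.

\begin{lem}\label{lem:depth}
For every $\gamma>0$, we have $\|d(\Sigma_n)\|_4+\|d(T_n)\|_4=O(n^\gamma)$.
\end{lem}

\begin{proof}
Before conditioning, either tree can be built by revealing the numbers of children one vertex at a time. Each number is drawn from one of two fixed laws with finite moments of all orders. On the conditioning event only $n$ numbers are revealed, and by \eqref{eq:llt} this event has probability at least $cn^{-3/2}$. So for every $q$, the maximum degree exceeds $y$ with probability $O(n^{5/2}y^{-q})$. Now apply Lemma~\ref{lem:basic}(iii).
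\end{proof}

\subsection{From trees to segments}

Take a plane tree with a marked vertex, and remove that vertex and its descendants. What remains is a sequence of trees, rooted at the strict ancestors of the marked vertex. An ancestor with $k$ children has $k$ possible positions for the child that leads to the marked vertex. Summing over these positions replaces its factor $\mu_k$ by $k\mu_k$. So the remaining part carries exactly the weight used to define a segment.

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Mark a uniform vertex of $T_n$, and let $m$ be the size of the removed subtree. By the observation above, each value $m$ has probability
\[
\frac{\Prob\{|\mathsf T|=m\}\,u_{n-m}}{n\Prob\{|\mathsf T|=n\}},
\]
and given $m$, the remaining tree is distributed as $\Sigma_{n-m}$. By \eqref{eq:llt}, $\Prob\{m>\sqrt n\}=O(n^{-1/4})$.

If $m\le\sqrt n$, let $N=n-m$ and let $\Sigma$ be the remaining tree. Then $|D(T_n)-D(\Sigma)|\le3d(T_n)n^{3/4}$ by \eqref{eq:dust}. Otherwise let $N=n$ and sample $\Sigma$ independently. In that case the difference is at most $n(d(T_n)+d(\Sigma))$. Lemma~\ref{lem:depth} and the Cauchy--Schwarz inequality complete the proof.
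\end{proof}

\subsection{Cutting a segment}

Choose a uniform vertex $v^*$ of $\Sigma_n$, and suppose that it is not on the spine. Call the spine vertex closest to $v^*$ the \emph{junction}. The trees before the junction form a \emph{first} segment, and those after it form a \emph{third} segment. Within the subtree of the child of the junction that contains $v^*$, removing $v^*$ and its descendants leaves a \emph{middle} segment. The remaining vertices, including the junction and $v^*$, form the \emph{dust}. We call this operation a \emph{cut} of $\Sigma_n$. Each of the three segments is attached to the rest of the tree only at the ends of its spine.

At the junction we choose one of $k-1$ children, which turns its factor $k\mu_k$ into $k(k-1)\mu_k$. The total weight $j_m$ of dust of size $m$ is therefore the coefficient of $z^m$ in $z\varphi''(g(z))g(z)$. So the three segments and the dust have sizes $n_1,n_2,n_3,m$, with sum $n$, with probability
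\begin{equation}\label{eq:cut}
\frac{u_{n_1}u_{n_2}u_{n_3}\,j_m}{n\,u_n}.
\end{equation}
Given these sizes and the dust, the three segments are independent and distributed as $\Sigma_{n_1},\Sigma_{n_2},\Sigma_{n_3}$.

Since $\sum_mj_m=\varphi''(1)=\sigma^2$, the numbers $j_m/\sigma^2$ give the law of a random variable $M$. It is $1$ plus the total size of an integrable number of independent copies of $\mathsf T$. As $\E|\mathsf T|^{1/4}<\infty$, we have $\E M^{1/4}<\infty$.

\begin{lem}\label{lem:cut}
Let $t$ be a large real number and let $|n-t|\le t^{1/2}$. A cut of $\Sigma_n$ can be coupled with a Dirichlet$(\frac12,\frac12,\frac12)$ vector $(y_1,y_2,y_3)$ so that, with probability $1-O(t^{-1/16})$, the vertex $v^*$ is off the spine and
\[
n_1=\lceil ty_1\rceil,\qquad n_2=\lceil ty_2\rceil,\qquad m\le t^{1/4}.
\]
\end{lem}

\begin{proof}
Consider the triples $(n_1,n_2,m)$ for which $m\le t^{1/4}$ and all of $n_1$, $n_2$ and $t-n_1-n_2$ are at least $t^{3/4}$. For these, $n_3=(t-n_1-n_2)(1+O(t^{-1/4}))$. By \eqref{eq:llt}, the probability \eqref{eq:cut} equals
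\[
\big(1+O(t^{-1/4})\big)\,\frac{j_m}{\sigma^2}\cdot\frac1{2\pi t^2}\Big(\frac{n_1}t\cdot\frac{n_2}t\cdot\frac{t-n_1-n_2}t\Big)^{-1/2}.
\]
The Dirichlet density is $(2\pi)^{-1}(y_1y_2y_3)^{-1/2}$. So, up to another factor $1+O(t^{-1/4})$, this is the probability that $(\lceil ty_1\rceil,\lceil ty_2\rceil,M)=(n_1,n_2,m)$, with $M$ independent of the Dirichlet vector.

The latter triple falls outside the range considered with probability at most
\[
\Prob\{\min_iy_i\le2t^{-1/4}\}+\Prob\{M>t^{1/4}\}=O(t^{-1/16}).
\]
The two laws are therefore within $O(t^{-1/16})$ in total variation, and a maximal coupling proves the lemma.
\end{proof}

\section{The recursion for segments}\label{sec:recursion}

We now prove Proposition~\ref{prop:rec}. We may assume that $t$ is large, since for bounded $t$ any coupling will do. Put $n=\lceil t\rceil$ and
\[
k=\Big\lfloor\frac{\log t}{64\log120}\Big\rfloor,\qquad\text{so that}\quad120^k\le t^{1/64}\quad\text{and}\quad(1-p)^k=O(t^{-c}).
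\]

\subsection{The coupling}

Associate $\Sigma_n$ with the empty word. For each live word $x$ with $|x|<k$, in order of length, apply to its segment the seven cuts of a step. The fifteen resulting segments are associated with $x1,\dots,x15$. Every segment has a \emph{nominal size}, equal to $t$ times the corresponding mass in Section~\ref{sec:limit}. We couple each cut with the corresponding Dirichlet vector by Lemma~\ref{lem:cut}, with the nominal size in the role of $t$. We stop if some nominal size is less than $t^{3/4}$, or if the conclusion of the lemma fails. Let $\mathcal E$ be the event that we never stop.

The lemma applies as long as we have not stopped. Indeed, the first and middle parts of a cut are within $1$ of their nominal sizes, and the discrepancy of the third part exceeds that of the segment being cut by at most $t^{1/4}+2$. Each segment arises from at most $3k$ successive cuts. So all discrepancies are at most $t^{3/8}$, which is at most the square root of any nominal size that we use.

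There are at most $15^k$ cuts, and each fails with probability $O(t^{-3/64})$. For a word $x$ of length $k$, the mass $X_x$ is a product of at most $3k$ independent Beta$(\frac12,1)$ variables, so $\E X_x^{-1/4}\le8^k$. Every nominal size is at least $tX_x$ for some such word. Markov's inequality and a union bound give
\begin{equation}\label{eq:fail}
\Prob(\mathcal E^c)\le C\,15^kt^{-3/64}+120^kt^{-1/16}=O(t^{-1/32}).
\end{equation}

Whether a segment is cut depends only on earlier cuts and their Dirichlet vectors. We may therefore generate the sizes first, and afterwards complete the tree according to its conditional law, independently of the Dirichlet vectors. On $\mathcal E$, the segments that were not cut are then conditionally independent segments of their respective sizes.

On $\mathcal E$, for $x\in\Pi_k$, let $\Sigma^x$ be the segment associated with $x$. It is the middle part of a cut, so it has exactly $\lceil tX_x\rceil$ vertices. In all other cases, sample $\Sigma^x$ independently with the law of $\Sigma_{\lceil tX_x\rceil}$. The family $(\Sigma^x)_{x\in\Pi}$ has the conditional law required in Proposition~\ref{prop:rec}.

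\subsection{The estimate on the good event}

In this subsection we work on $\mathcal E$ and write $d=d(\Sigma_n)$. For an even word $x$ that has a segment, consider the cut which produced it. Let $v_x$ be the junction of that cut, and let $S_x$ be the union of its dust and its middle segment.

\begin{lem}\label{lem:arepieces}
For every $x\in\Pi_k$, the tree $S_x$ is a piece of every optimal hierarchy on $\Sigma_n$.
\end{lem}

\begin{proof}
Write $x=y8$, let $P$ be the spine of the segment of $y$, and put $s=tX_y\max_iV^y_i+2t^{3/8}$. This segment meets the rest of $\Sigma_n$ only at the ends of $P$. So the side trees at the internal vertices of $P$ are the same in the segment as in $\Sigma_n$, and $S_x$ is one of them.

Within the segment of $y$, each side tree of $P$ either lies in the segment of $yi$ for an odd $i$, or equals $S_{yi}$ for an even $i$. It thus has at most $s$ vertices. Since $V^y$ is balanced, the side trees on either side of $S_x$ have total size at least
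\[
6tX_y\max_iV^y_i-7t^{3/8}\ge5s,
\]
where we used $tX_y\max_iV_i^y\ge t^{3/4}$. Omitting the side trees at the two ends leaves at least $4s$ vertices on each side. Proposition~\ref{prop:protected} now applies.
\end{proof}

Let $K$ be the subtree formed by the spine of $\Sigma_n$ and, for each live even word $x$ with $|x|<k$, the spine of the segment of $x$ and the edge joining it to $v_x$. Then $K$ is a subdivision of $K_k$, in which the vertices $v_x$ correspond. In particular $d(K)\le k$.

For a vertex $v$ of $K$, let $B_v$ be the component of $\Sigma_n-K$ that contains $v$. Thus $B_{v_x}=S_x$ for $x\in\Pi_k$. Define two weights on the vertices of $K$ by
\[
\bar w(v)=\frac{|B_v|}n,\qquad w(v)=\begin{cases}\|S_x\|/n&\text{if $v=v_x$ with $x\in\Pi_k$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:sandwich}
We have
\[
n\Lambda(K,w)+\sum_{x\in\Pi_k}D(S_x)\le D(\Sigma_n)\le n\Lambda(K,\bar w)+\sum_{v\in K}D(B_v).
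\]
\end{lem}

\begin{proof}
For the upper bound, delete in $\Sigma_n$ the paths of a best hierarchy for $(K,\bar w)$. Finish each $B_v$ optimally once it has been cut off. A piece of $K$ of weight $\omega$ corresponds to a piece of $\Sigma_n$ with fewer than $n\omega$ edges, which gives the bound.

For the lower bound, take an optimal hierarchy on $\Sigma_n$. By Lemma~\ref{lem:arepieces}, each $S_x$ with $x\in\Pi_k$ is a piece. Let $\tau_x$ be the number of pieces that strictly contain it. The edges of $S_x$ contribute at least $D(S_x)+\tau_x\|S_x\|$ to the cost. In the restriction of the hierarchy to $K$, the vertex $v_x$ lies in at most $\tau_x$ pieces. Hence $\sum_x\tau_x\|S_x\|\ge n\Lambda(K,w)$.
\end{proof}

For $x\in\Pi_k$, the tree $S_x$ consists of $\Sigma^x$ and at most $t^{1/4}$ further vertices. Also $|\Pi_k|\le15^k\le t^{1/64}$. It follows that
\[
\sum_{x\in\Pi_k}|w(v_x)-X_x|=O(t^{-1/2}),\qquad|\bar w-w|\le\eta_k+O(t^{-1/2}).
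\]
By Lemma~\ref{lem:basic}(ii) and Lemma~\ref{lem:cap}, both $\Lambda(K,w)$ and $\Lambda(K,\bar w)$ are within $Ck(\eta_k+t^{-1/2})^{1/2}$ of $Z_k$.

By \eqref{eq:dust}, the trees $B_v$ other than the $S_x$ with $x\in\Pi_k$ contribute at most $dn|\bar w-w|$ to the upper bound in Lemma~\ref{lem:sandwich}. Again by \eqref{eq:dust},
\[
0\le\sum_{x\in\Pi_k}\big(D(S_x)-D(\Sigma^x)\big)\le3d\,15^k\sqrt{n\,t^{1/4}}=O(d\,t^{3/4}).
\]
Combining these bounds, on $\mathcal E$ we have
\begin{equation}\label{eq:good}
\Big|D(\Sigma_n)-tZ_k-\sum_{x\in\Pi_k}D(\Sigma^x)\Big|\le C(k+d)\,t\,(\eta_k+t^{-1/2})^{1/2}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Fix $\gamma>0$. By Lemma~\ref{lem:depth}, \eqref{eq:eta} and the Cauchy--Schwarz inequality, the right side of \eqref{eq:good} has $L^2$ norm $O(t^{1+\gamma-c})$, with $c$ independent of $\gamma$.

By \eqref{eq:dust} and Lemma~\ref{lem:depth}, we have $\|D(\Sigma_{\lceil s\rceil})\|_4\le Cst^\gamma$ for all $0<s\le t$. Apply Minkowski's inequality conditionally on the vectors $(V^x)$. It shows that $\sum_{\Pi_k}D(\Sigma^x)$ has $L^4$ norm $O(t^{1+\gamma})$, and that
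\[
\Big\|\sum_{x\in\Pi\setminus\Pi_k}D(\Sigma^x)\Big\|_2\le Ct^{1+\gamma}\|\eta_k\|_2=O(t^{1+\gamma-c}).
\]
The variables $D(\Sigma_n)$ and $tZ_k$ also have $L^4$ norm $O(t^{1+\gamma})$. By \eqref{eq:fail} and the Cauchy--Schwarz inequality, the left side of \eqref{eq:good} multiplied by $\mathbf 1_{\mathcal E^c}$ therefore has $L^2$ norm $O(t^{1+\gamma-1/128})$.

Finally, $t\|Z-Z_k\|_2=O(t^{1-c})$ by \eqref{eq:Zk}. Adding these estimates and taking $\gamma$ small enough proves the proposition.
\end{proof}

\end{document}
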